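# No finite summary of the wealth distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the wealth distribution in the economy of Krusell and Smith (1998) has no finite-dimensional sufficient statistic. Near every distribution, any forecast based on $n$ continuous statistics violates market clearing by at least a multiple of $e^{-Cn}$ in the worst case. Exact aggregation thus fails unconditionally for logarithmic utility, and for every other CRRA utility under a standard bound on returns. Without aggregate shocks, the exponential rate is attained whenever equilibria can be selected continuously. The impossibility does not rest on very rich households: at a steady state of the Aiyagari economy, it holds when households are moved only to an arbitrarily short interval of wealth levels.

## 1. Introduction

Households in an incomplete-markets economy must forecast prices, and future prices depend on how wealth is distributed. Macroeconomists take two views of this dependence. In theory, the whole distribution is treated as a state variable. Moll (2025) argues that this makes rational expectations implausible in such economies. In computation, the distribution is replaced by a few numbers. These are moments in Krusell and Smith (1998), learned "numerically determined sufficient statistics" in Han, Yang and E (2021), and a neural embedding in Schaab and Scheidegger (2026).

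Both views turn on a question that, to our knowledge, has remained open. Concavity of the consumption function shows that mean wealth is not enough. It does not rule out that a few better-chosen statistics are exactly sufficient. We ask whether any finite list of statistics determines equilibrium prices and, if not, how fast the error can fall as the list grows.

We restate sufficiency as a restriction on counterfactual savings. Fix prices, and consider what a household would save at each future date if its initial wealth were $a$. Two distributions share an equilibrium only if all these functions of $a$ have the same mean under both. The question then becomes whether the functions span a finite-dimensional space, and this concerns the household's problem alone.

We find that they do not. In equilibrium, a household with wealth $a$ runs it down over a horizon of order $\log a$, at least along some path of aggregate shocks. Before that horizon it treats an extra dollar as an infinitely rich household would. Soon afterward it holds only a small fraction of what that household holds. Capital at different dates therefore measures different parts of today's distribution. Theorem 1 turns this into a lower bound for all continuous statistics, linear or not. Theorem 2 proves the impossibility with bounded wealth, by a different argument.

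This paper contributes to the theory of exact aggregation (Gorman, 1953; Lau, 1982). Finite-dimensional states are known for economies with complete markets, linear saving rules or limited heterogeneity (Chatterjee, 1994; Angeletos, 2007; Challe and Ragot, 2016; Acharya and Dogra, 2020), and for specially structured mean field games (Lasry, Lions and Seeger, 2021). For the standard model, the closest results concern approximation. Chipeniuk, Katz and Walker (2014) also separate the household's problem from market clearing. They show, in a finite-horizon economy, that $O(1/\varepsilon)$ wealth bins give current saving to accuracy $\varepsilon$. Reiter (2010) and Ahn et al. (2018) reduce discretized, linearized models numerically. Our counterfactual savings functions are the continuum versions of their observability matrices and of the expectation vectors of Auclert et al. (2021).

The proofs borrow several tools. Concavity and asymptotic linearity of consumption are due to Carroll and Kimball (1996), Ma, Stachurski and Toda (2020), and Ma and Toda (2021); we prove the uniform versions we need. The restriction that precautionary saving places on returns goes back to Aiyagari (1994) and Chamberlain and Wilson (2000). Our use of the Borsuk–Ulam theorem follows DeVore, Howard and Micchelli (1989).

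Section 2 states the lower bound. Section 3 discusses its sharpness and scope. Section 4 treats bounded wealth. All proofs are in Appendix A.

## 2. Economies with aggregate shocks

Productivity $z_t>0$ follows a finite Markov chain $P(z'\mid z)$, which may have a single state. Each household in a continuum has a state $e_t\in\{1,\dots,\bar e\}$, where $\bar e\ge2$, with transition probabilities $Q(e'\mid e,z,z')$. Its labor endowment is $\ell_{e_t}$, where $0\le\ell_1<\dots<\ell_{\bar e}$. We fix $z_0$ and the initial share of households in each state.

**Assumption IR** (Idiosyncratic risk). All entries of $P$ and $Q$, and all initial shares, are at least some $q>0$. The distribution $Q(\cdot\mid e,z,z')$ is nondecreasing in $e$ in the sense of first-order stochastic dominance.

We maintain this assumption throughout. It holds in the benchmark economy of Krusell and Smith (1998).

Write $h=(z_0,\dots,z_t)$ for an aggregate history, $|h|=t$ for its date, and $h^-$ and $h'$ for its predecessor and a successor. Aggregate labor $L(h)=\mathbb E[\ell_{e_t}\mid h]$ is exogenous. A *forecast* $K$ lists an initial capital stock $K_->0$ and the capital $K(h)>0$ carried out of every history. With $K(h^-)=K_-$ at date 0, it implies the prices
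$$R(h)=1-\delta+\alpha z_t\left(\frac{K(h^-)}{L(h)}\right)^{\alpha-1},\qquad w(h)=(1-\alpha)z_t\left(\frac{K(h^-)}{L(h)}\right)^{\alpha},$$
where $\alpha\in(0,1)$ and $\delta\in(0,1]$.

Given a forecast, a household with initial wealth $a_{-1}=a$ maximizes $\mathbb E\sum_t\beta^tu(c_t)$ subject to
$$c_t+a_t=x_t\equiv R_ta_{t-1}+w_t\ell_{e_t},\qquad c_t,a_t\ge0 .$$
Here $\beta\in(0,1)$ and $u'(c)=c^{-\gamma}$ with $\gamma>0$. We call $x_t$ cash. The household's *counterfactual savings* are
$$k_K(h,a,e)=\mathbb E[a_t\mid h,\ a_{-1}=a,\ e_0=e].$$

A *distribution* $\mu$ is a law of $(a,e)$ with the fixed shares, finite positive mean wealth, and no mass on households that have neither wealth nor income. It supplies capital $A_K(h,\mu)=\int k_K(h,a,e)\,d\mu$. The *error* of a forecast is
$$\mathcal E(K,\mu)=\Big|K_--\int a\,d\mu\Big|+\mathbb E\sum_{t\ge0}\beta^t\,\big|K(h_t)-A_K(h_t,\mu)\big| .$$
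A forecast is an *equilibrium* for $\mu$ if households have optimal plans with finite utility and $\mathcal E(K,\mu)=0$.

**Assumption REG** (Regular forecasts). For constants $0<\underline K<\bar K$ and $\theta\in(0,1)$, the forecast takes values in $[\underline K,\bar K]$ and satisfies
$$\beta\,\mathbb E[R(h')^{1-\gamma}\mid h]\le\theta^\gamma\quad\text{for all }h.\tag{1}$$

Let $\mathcal K$ be the set of such forecasts. Condition (1) is the usual condition that keeps the marginal propensity to consume away from zero. It always holds for $\gamma=1$, with $\theta=\beta$. For $\gamma>1$ it holds whenever net returns are nonnegative. The bounds on capital are automatic in equilibrium; Cao (2020) obtains similar bounds in his study of existence.

**Lemma 1.** *All equilibria whose initial capital lies in a given compact subset of $(0,\infty)$ take values in a common interval $[\underline K,\bar K]\subset(0,\infty)$.*

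We ask a statistic to work only near a given distribution $\mu_0$. Let $U(\mu_0,\varepsilon)$ contain the distributions obtained from $\mu_0$ by moving some households to finitely many positive wealth levels, with a total absolute change in wealth of at most $\varepsilon$. Labor states are left unchanged.

**Definition 1.** A *statistic* on a convex set $U$ of distributions is a map $\Phi:U\to\mathbb R^n$ such that $\Phi(\sum_ip_i\mu_i)$ is continuous in the weights of every finite mixture. It is *sufficient* if there is a rule $F$ such that $F(\Phi(\mu))$ is an equilibrium for $\mu$, for every $\mu\in U$.

Moments, histogram bins, generalized moments $\int\varphi\,d\mu$, and continuous functions of these are all statistics. The rule $F$ is unrestricted, and the forecast it returns may depend on the whole history of aggregate shocks. In particular, if prices are functions of a finite-dimensional statistic with an exact law of motion $\Phi'=H(\Phi,z,z')$, then that statistic is sufficient.

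### 2.1 Sufficiency in terms of counterfactual savings

Suppose $\Phi$ is sufficient and $\Phi(\mu)=\Phi(\tilde\mu)$. The two distributions then share an equilibrium $K$, so
$$\int k_K(h,a,e)\,d(\mu-\tilde\mu)=0\quad\text{for every }h.\tag{2}$$
These are linear restrictions at fixed prices. They reduce to finitely many only if, for all households alike, counterfactual savings at every history are a linear function of counterfactual savings at finitely many histories.

To see why this fails, consider households that start in state $\bar e$. Let $k(h,a)=k_K(h,a,\bar e)$, and define
$$\rho(h)=\lim_{a\to\infty}\frac{k(h,a)}a,\qquad S(h,a)=\frac{\partial_ak(h,a)}{\rho(h)},$$
using the right derivative. Thus $S$ is what remains of an extra initial dollar, relative to what an infinitely rich household retains. It lies in $[0,1]$ and is nondecreasing in $a$.

**Proposition 1** (Each wealth level has its own horizon). *There are constants $C,\Lambda\ge1$, depending only on the primitives and on $\mathcal K$, with the following property. Let $K\in\mathcal K$, $a\ge1$ and $T=C(1+\log a)$. Suppose that, under $K$, some distribution has mean wealth at most $\bar K+1$ initially and at all histories with $|h|\le T$. Then some history with $|h|\le T$ satisfies*
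$$S(h,a)\le\tfrac18,\qquad S(h,\Lambda a)\ge\tfrac78,\qquad\rho(h)\ge\frac1{Ca}.$$

On a geometric grid of wealth levels, $S$ is therefore close to a triangular matrix of zeros and ones, and this matrix can be made as large as we like. Our main result follows.

**Theorem 1.** *There is a constant $C$, depending only on the primitives and on $\mathcal K$, with the following property. Let $\mu_0$ have mean wealth at most $\bar K$, and let $\varepsilon\in(0,1]$ and $n\ge1$. For every statistic $\Phi:U(\mu_0,\varepsilon)\to\mathbb R^n$ and every rule $F:\mathbb R^n\to\mathcal K$,*
$$\sup_{\mu\in U(\mu_0,\varepsilon)}\mathcal E\big(F(\Phi(\mu)),\mu\big)\ \ge\ \varepsilon\,e^{-Cn}.$$

**Corollary 1.** *With logarithmic utility, no statistic is sufficient on $U(\mu_0,\varepsilon)$, for any $\mu_0$ and any $\varepsilon>0$. For any other $\gamma$, the same holds among rules whose equilibria satisfy (1) for some common $\theta<1$.*

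Neither result assumes that equilibrium is unique or that it varies continuously with the distribution.

## 3. Discussion

### 3.1 Approximate aggregation

Theorem 1 says that accuracy $\eta$ requires a number of statistics at least of order $\log(1/\eta)$. This order cannot be raised under the following conditions.

**Proposition 2.** *Suppose there are no aggregate shocks. Suppose each $\mu$ in a convex set $U$ has an equilibrium $K^\mu\in\mathcal K$ whose coordinates are continuous in mixture weights. Then, for every $n$, some statistic of dimension $n$ and some rule have error at most $Ce^{-n/C}$ on $U$.*

The failure of exact aggregation is thus compatible with very accurate approximations, such as those in Reiter (2010). With aggregate shocks we prove only the lower bound, and the best attainable error may fall more slowly.

### 3.2 Scope

Continuity of the statistic cannot be dropped, since a discontinuous map can encode a distribution in one real number. It does allow statistics built from the equilibrium itself. For example, if equilibrium varies continuously with the distribution, the prices at any finite set of histories form a statistic. By Corollary 1, they do not determine the remaining prices.

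The results concern all small changes in the distribution, as policy counterfactuals do. They do not rule out a statistic that works only on the distributions visited under one fixed shock process.

## 4. Economies with bounded wealth

The proof of Theorem 1 places a small mass of households at wealth levels up to $e^{Cn}$. One might hope for a finite summary when wealth is bounded, as it is at a steady state. This section shows that there is none.

We consider the economy of Aiyagari (1994).

**Assumption SS** (Steady state). There are no aggregate shocks, and $\ell_1>0$. The distribution $\mu^*$ is stationary under a constant forecast $K^*\in\mathcal K$, which is an equilibrium for $\mu^*$.

Aggregate histories are now just dates.

**Proposition 3.** *Under Assumption SS, there is a state $e^*$ such that the functions $a\mapsto k_{K^*}(t,a,e^*)$, $t\ge0$, span an infinite-dimensional space on every nondegenerate interval $I\subset(0,\infty)$.*

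The proof uses the kinks that future borrowing constraints create in current saving (see Carroll, Holm and Kimball, 2021). A finite-dimensional span can accommodate only finitely many of them. Between kinks, the functions are analytic. They continue to arbitrarily high wealth as the savings of an auxiliary household, which is barred from saving at certain histories. That household has a spending horizon that grows with its wealth, which gives a contradiction.

Let $U(\mu^*,\varepsilon,I)$ be the part of $U(\mu^*,\varepsilon)$ in which households are moved only to wealth levels in $I$.

**Theorem 2.** *Under Assumption SS, fix $\varepsilon>0$ and a nondegenerate interval $I\subset(0,\infty)$. No statistic is sufficient on $U(\mu^*,\varepsilon,I)$ under a rule $F:\mathbb R^n\to\mathcal K$ whose forecasts converge to $K^*$, date by date, as the amount of wealth moved tends to zero.*

The convergence condition only selects equilibria near the steady state. It holds automatically if $K^*$ is the only equilibrium for $\mu^*$ in $\mathcal K$. Whether the bounded-wealth result extends to aggregate shocks, or to $\ell_1=0$, remains open.

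## Appendix A. Proofs

Unless stated otherwise, $C$ denotes a large constant that depends only on the primitives and on $\mathcal K$. It may change from line to line. Derivatives are right derivatives unless marked.

### A.1 The household's problem

A *node* $\omega$ is a history of $(z,e)$. Its successors $j$ have probabilities $\pi_j$, returns $R_j$ and labor incomes $y_j$. Under Assumption REG, returns lie in $[1/C,C]$, and each income is zero or lies in $[1/C,C]$. For a nonnegative vector $X=(X_j)$, let
$$M_\omega[X]=\Big(\beta\sum_j\pi_jR_jX_j^{-\gamma}\Big)^{-1/\gamma},$$
with value zero if some $X_j=0$. This function is continuous, nondecreasing, concave and homogeneous of degree one. By the reverse Minkowski inequality,
$$\Gamma_\omega(X,V)\equiv M_\omega[X+V]-M_\omega[X]-M_\omega[V]\ge0 .$$
For strictly positive $V$, the inequality is strict unless $X$ is a multiple of $V$. When $X$ depends only on $z'$, $M_\omega[X]$ depends only on the aggregate history, and we write $M_h[X]$.

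When $\ell_1>0$, we also allow a set $D$ of nodes at which saving is prohibited. It is empty except in the proof of Proposition 3.

**Lemma A.1.** *Under Assumption REG, a household with positive initial cash has a unique optimal plan. The plan is given by consumption functions $c_\omega(x)$ and saving functions $g_\omega(x)=x-c_\omega(x)$. With $\psi_\omega(a)=M_\omega[(c_j(R_ja+y_j))_j]$, every $\omega\notin D$ satisfies*
$$c_\omega(x)\le\psi_\omega(g_\omega(x)),\quad\text{with equality if }g_\omega(x)>0.\tag{3}$$
*Moreover:*

*(a) The function $g_\omega$ is convex and nondecreasing, with $g_\omega(0)=0$ and asymptotic slope $\sigma_\omega\le\theta$. Let $\kappa_\omega=1-\sigma_\omega$ and $V=(R_j\kappa_j)_j$. For $\omega\notin D$, we have $\kappa_\omega/\sigma_\omega=M_\omega[V]$ and $\sigma_\omega\ge1/C$.*

*(b) The consumption function $c^N_\omega$ of a household with $N$ further periods satisfies $c_\omega\le c^N_\omega\le(1+C\theta^N)c_\omega$.*

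*(c) For $\omega\notin D$, let $X$ be the vector of next period's consumption when cash is $x$. Then $g'_\omega(x)\le\sigma_\omega/(1+\sigma_\omega\Gamma_\omega(X,V))$.*

*(d) Suppose $D=\emptyset$. Then $\sigma_\omega$ depends only on $h$. The function $c_\omega$ depends only on $(h,e_t)$ and is nondecreasing in $e_t$. For some constant $b>0$,*
$$g'_\omega(x)\ge g_\omega(x)/x\ge\sigma_\omega(1-Cx^{-b}).$$

*Proof.* Start from $c^0_\omega(x)=x$, and define $\psi^N_\omega$ from $c^N$. On $D$, set $g^{N+1}_\omega=0$. Elsewhere, $g^{N+1}_\omega$ is zero on $[0,\psi^N_\omega(0)]$ and is the inverse of $a\mapsto a+\psi^N_\omega(a)$ beyond that point.

Suppose each $c^N_j$ is concave with asymptotic slope $\kappa^N_j\ge1-\theta$. Then $\psi^N_\omega$ is concave, with asymptotic slope $M_\omega[(R_j\kappa_j^N)_j]\ge(1-\theta)/\theta$ by (1). Hence $g^{N+1}_\omega$ is convex and nondecreasing with slope at most $\theta$, and the induction continues.

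The recursion is monotone and $c^1\le c^0$. So $c^N$ decreases to a limit $c$, which has the same shape properties and satisfies (3). Dividing (3) by $x$ and letting $x\to\infty$ gives $\kappa_\omega=\sigma_\omega M_\omega[V]$. Since $M_\omega[V]\le C$, part (a) follows.

For optimality, let $W_t=\beta^tc_t^{-\gamma}$. By (3), $\mathbb E_t[W_{t+1}R_{t+1}]a_t=W_ta_t$. Since $a_t\le\theta x_t$ and $c_t\ge(1-\theta)y_t$,
$$\mathbb E[W_{t+1}x_{t+1}]\le\theta\,\mathbb E[W_tx_t]+C\beta^t .$$
Thus $\sum_t\mathbb E[W_tx_t]<\infty$, which makes utility finite for $\gamma\ne1$. For $\gamma=1$, utility is finite because $|\log c_t|$ grows at most linearly. For any feasible plan $\tilde c$, concavity and (3) give
$$\mathbb E\sum_{t\le T}\beta^t\big(u(\tilde c_t)-u(c_t)\big)\le\mathbb E\sum_{t\le T}W_t(\tilde c_t-c_t)\le\mathbb E[W_Ta_T]\to0 .$$
Strict concavity gives uniqueness.

(b) We have $c^0\le c/(1-\theta)$. Suppose $c^N\le(1+\eta)c$ at all nodes, and $c^{N+1}=(1+\tilde\eta)c$ at some $(\omega,x)$ with $\tilde\eta>0$. There $g>0$, so $c=\psi(g)$. The slope of $\psi$ is at least $(1-\theta)/\theta$, so
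$$(1+\tilde\eta)c\le\psi^N(g-\tilde\eta c)\le(1+\eta)\Big(c-\frac{1-\theta}\theta\,\tilde\eta c\Big).$$
This implies $\tilde\eta\le\theta\eta$, and (b) follows by induction.

(c) If $x<\psi_\omega(0)$, then $g'_\omega(x)=0$. Otherwise let $a=g_\omega(x)$. Since $\psi_\omega$ is concave and $c_j$ has slope at least $\kappa_j$,
$$\frac1{g'_\omega(x)}=1+\psi'_\omega(a)\ge1+\psi_\omega(a+1)-\psi_\omega(a)\ge1+M_\omega[X+V]-M_\omega[X]=\frac1{\sigma_\omega}+\Gamma_\omega(X,V).$$

(d) The first two claims hold for each $N$ by induction, using stochastic monotonicity of $Q$. They pass to the limit by (b).

For the last claim, let $H_0=0$ and $H_{N+1}=(H_N+\sup y)/\inf R$, so that $H_N\le C^N$. If $c^N_j(x)\le\kappa_j^N(x+H_N)$ for all $j$, then $\psi^N_\omega(a)\le M_\omega[(R_j\kappa^N_j)_j](a+H_{N+1})$. This yields $c^{N+1}_\omega(x)\le\kappa^{N+1}_\omega(x+H_{N+1})$, so the bound holds for all $N$. By (b), $\kappa^N_\omega\le\kappa_\omega+C\theta^N$. Therefore
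$$c_\omega(x)/x\le\kappa_\omega+C\theta^N+C^N/x .$$
For $x\ge1$, take $N=\lfloor\log x/(2\log C)\rfloor$. For $x<1$, the bound on $g_\omega(x)/x$ is trivial. Convexity gives $g'_\omega(x)\ge g_\omega(x)/x$. ∎

**Lemma A.2.** *Suppose Assumption REG holds and $D=\emptyset$. Let $\bar X(z')$ be the mean of next period's consumption given $z'$. For every $B$ there is $\zeta(B)\in(0,1)$ such that, at every node and for all $x\le B$,*
$$g'_\omega(x)\le(1-\zeta(B))\sigma_\omega,\qquad c_\omega(x)\le M_h[\bar X]-\zeta(B).$$

*Proof.* For $x\le B$, the vector $X$ is bounded. By Lemma A.1(a) and (d),
$$X(z',\bar e)-X(z',1)\ge(1-\theta)\,w(h')\,(\ell_{\bar e}-\ell_1)\ge1/C .$$
The vector $V$ does not depend on $e'$, and its entries lie in $[1/C,C]$. These conditions confine $X$, $V$, the returns and the probabilities to a compact set. On that set, $\Gamma_\omega(X,V)>0$, and $M_h[\bar X]-M_\omega[X]>0$ by the strict Jensen inequality. Both quantities are continuous, so both are bounded away from zero. Now apply Lemma A.1(c) and (3). ∎

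### A.2 Proof of Lemma 1

Let $\bar c(h)$ be mean consumption. Any optimal plan satisfies the Euler inequality $c\le M_\omega[X]$. Jensen's inequality gives $M_\omega[X]\le M_h[\bar X]$. Averaging over households and using concavity of $M_h$,
$$\bar c(h)\le M_h[(\bar c(h'))_{h'}].\tag{4}$$

In this proof, $C$ depends only on the primitives. Labor lies in $[q\ell_{\bar e},\ell_{\bar e}]$, and in equilibrium
$$\bar c(h)+K(h)=z_tK(h^-)^\alpha L(h)^{1-\alpha}+(1-\delta)K(h^-).$$
Thus $K(h)\le CK(h^-)^\alpha+(1-\delta)K(h^-)$, which gives the upper bound.

For the lower bound, suppose $k\equiv K(h)\le K(h^-)$. Then $\bar c(h)\ge k^\alpha/C-k$. Any successor has $\bar c(h')\le Ck^\alpha+k$ and $R(h')\ge k^{\alpha-1}/C$. By (4),
$$k^\alpha/C-k\le(\beta qR(h'))^{-1/\gamma}\,\bar c(h')\le Ck^{(1-\alpha)/\gamma}(k^\alpha+k).$$
This fails for all $k$ below some $k_*>0$. Hence $K(h)\ge\min\{K(h^-),k_*\}$ at every history. ∎

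### A.3 Proof of Proposition 1

Define $\xi(h_0)=R(h_0)$ and $\xi(h')=R(h')\sigma(h)\xi(h)$. By the chain rule,
$$\rho(h)=\sigma(h)\xi(h),\qquad S(h,a)=\mathbb E\Big[\prod_{s\le|h|}\frac{g_s'(x_s)}{\sigma_s}\ \Big|\ h\Big].\tag{5}$$
Each factor lies in $[0,1]$ and is nondecreasing in $a$. Let $\chi(h)=\kappa(h)\xi(h)$. Lemma A.1(a) gives $\chi(h)=M_h[(\chi(h'))_{h'}]$.

*Step 1: A path along which the rich decumulate.* At the histories covered by the hypothesis, mean cash is at most some constant $C_0$, and $\bar c(h)\in[1/C,C]$. At least half of the households have cash at most $2C_0$. By Lemma A.2, inequality (4) therefore holds with slack $\zeta(2C_0)/2$. So for some constant $\lambda<1$,
$$\bar c(h)\le\lambda\,M_h[(\bar c(h'))_{h'}].\tag{6}$$

Some successor must satisfy $\chi(h')/\bar c(h')\le\lambda\chi(h)/\bar c(h)$. Otherwise, monotonicity and homogeneity of $M_h$, together with (6), would give $\chi(h)>\chi(h)$. Following such successors yields a path $h_0,h_1,\dots$. Write $\xi_t=\xi(h_t)$. Since $\kappa$ and $\bar c$ are bounded above and away from zero,
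$$\xi_t\le C\lambda^{t-s}\xi_s\quad\text{for }s\le t\le T.\tag{7}$$
Also, $\xi_0\ge1/C_1$ and $\xi_{s+1}\ge\xi_s/C_1$ for some $C_1\ge2$. None of these constants depends on $T$.

*Step 2: Choice of the date.* Let $B=32(C_0/q+1)$. Choose an integer $T_0\ge1$ with $(1-\zeta(B))^{T_0/2}\le1/16$. Let $t$ be the first date with $\xi_ta\le C_1^{-T_0-1}$.

By (7), such a date exists with $t\le T$, provided the constant in the definition of $T$ is large enough. The lower bounds on $\xi$ give $t\ge T_0$ and $\xi_ta\ge C_1^{-T_0-2}$. Hence $\rho(h_t)\ge1/(Ca)$. They also give $\xi_sa\le1$ for $t-T_0<s\le t$.

*Step 3: Initial wealth $a$.* Households that start in state $\bar e$ have mass at least $q$. Given the same shocks, each has at least as much cash as one that starts there with zero wealth. The zero-wealth household therefore has expected cash at most $C_0/q$. Starting with wealth $a$ adds at most $\xi_sa$ to cash at date $s$.

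At each of the last $T_0$ dates, it follows that $\Pr(x_s>B\mid h_t)\le1/32$. By Markov's inequality, $x_s\le B$ on at least half of those dates with probability at least $15/16$. Then (5) and Lemma A.2 give $S(h_t,a)\le1/16+1/16$.

*Step 4: Initial wealth $\Lambda a$.* By (7) and Step 2, $\xi_s\Lambda a\ge\Lambda\lambda^{-(t-s)}/C$ for $s\le t$. We can therefore choose $\Lambda$, independent of $a$, so that
$$\sum_{s\le t}C(\xi_s\Lambda a/2)^{-b}\le\tfrac18,$$
where $C$ and $b$ are the constants of Lemma A.1(d). By that lemma and induction, every realization of idiosyncratic shocks satisfies
$$x_s\ge\xi_s\Lambda a\prod_{r<s}(1-Cx_r^{-b})\ge\xi_s\Lambda a/2\quad\text{for }s\le t .$$
The product in (5) is then at least $1-\sum_{s\le t}Cx_s^{-b}\ge7/8$. ∎

### A.4 Proofs of Theorem 1 and Corollary 1

The Borsuk–Ulam theorem says that any continuous map from $\{v\in\mathbb R^{n+1}:\|v\|_\infty=1\}$ to $\mathbb R^n$ takes the same value at some pair $v,-v$.

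Write $[a]$ for a unit mass at wealth $a$ in state $\bar e$. For $i=0,\dots,n+1$, let $a_i=(2\Lambda)^i$ and $\tau_i=([2a_i]-[a_i])/a_i$. For $\|v\|_\infty=1$, define
$$\nu_v=\sum_{i=0}^nv_i(\tau_{i+1}-\tau_i),\qquad\bar\nu=\sum_{i=0}^{n+1}\frac2{a_i}\big([a_i]+[2a_i]\big).$$
The signed measure $\nu_v$ has zero mass and zero total wealth, and $|\nu_v|\le\bar\nu$. The measure $\bar\nu$ has mass $m\le8$ and total wealth $6(n+2)$. Let
$$\mu_v=\mu_0+\eta\big(\bar\nu+\nu_v-m\,\mu_0(\cdot\mid e=\bar e)\big).\tag{8}$$
If $8\eta\le q$, this is a distribution, and the wealth moved is at most $\eta(6(n+2)+8\bar K/q)$. With $\eta=\varepsilon/(Cn)$, every $\mu_v$ thus lies in $U(\mu_0,\varepsilon)$.

By Borsuk–Ulam, $\Phi(\mu_v)=\Phi(\mu_{-v})$ for some $v$. Let $K\in\mathcal K$ be the forecast assigned to both distributions. Let $T_n\le Cn$ be the horizon in Proposition 1 for wealth $2a_n$. Every history with $|h|\le T_n$ has weight at least $(\beta q)^{T_n}$ in $\mathcal E$.

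If $\mathcal E(K,\mu_v)\ge(\beta q)^{T_n}$, the theorem follows. Otherwise, mean wealth under $\mu_v$ is at most $\bar K+1$, both initially and at all those histories. Choose $j$ with $|v_j|=1$, and apply Proposition 1 with $a=2a_j$. We obtain a history $h$ with
$$|h|\le T_n,\qquad\rho(h)\ge e^{-Cn},\qquad S(h,2a_j)\le\tfrac18,\qquad S(h,a_{j+1})\ge\tfrac78 .$$

Let $S_i=\rho(h)^{-1}\int k(h,\cdot)\,d\tau_i$, which is the average of $S(h,\cdot)$ over $[a_i,2a_i]$. The increments $S_{i+1}-S_i$ are nonnegative and sum to at most one. The increment at $i=j$ is at least $3/4$. Hence
$$\Big|\int k(h,\cdot)\,d\nu_v\Big|=\rho(h)\Big|\sum_iv_i(S_{i+1}-S_i)\Big|\ge\rho(h)\Big(\frac34-\frac14\Big).$$
By (8), $|A_K(h,\mu_v)-A_K(h,\mu_{-v})|\ge\eta\rho(h)$. Therefore
$$\mathcal E(K,\mu_v)+\mathcal E(K,\mu_{-v})\ge(\beta q)^{T_n}\eta\rho(h)\ge2\varepsilon e^{-Cn}.$$
This proves Theorem 1.

For Corollary 1, reduce $\varepsilon$ below one and below half the mean wealth of $\mu_0$. By Lemma 1, the equilibria of a sufficient statistic take values in a common interval $[\underline K,\bar K]$. They satisfy (1), automatically so if $\gamma=1$. They thus lie in $\mathcal K$ and have zero error, which contradicts Theorem 1. ∎

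### A.5 Proof of Proposition 2

Let $\Phi(\mu)$ be the first $n$ coordinates of $K^\mu$, starting with $K^\mu_-$. Let $F$ assign to each value of $\Phi$ the selected equilibrium of some distribution with that value.

Fix $\mu$ and let $K=F(\Phi(\mu))$. Prices under $K$ and $K^\mu$ agree through date $n-1$. By Lemma A.1(b), the two saving functions at a date $t<n$ differ by at most $C\theta^{n-t}x$. Mean cash under $K^\mu$ is bounded. So the mean absolute difference $d_t$ between savings under the two forecasts satisfies $d_t\le Cd_{t-1}+C\theta^{n-t}$, with $d_{-1}=0$. The error at a date $t\le n-2$ is therefore at most $C^{t+1}\theta^n$.

The error at every date is also bounded. Indeed, $K$ is an equilibrium for some distribution, so a population starting with zero wealth saves at most $\bar K$ on average. Hence $A_K(t,\mu)\le\bar K+\rho(t)\bar K$. Since there is only one aggregate path, (7) gives $\rho(t)\le C$.

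Use the first bound for $t\le n/C'$, with $C'$ large, and the second bound at later dates. Discounting then gives $\mathcal E(K,\mu)\le Ce^{-n/C}$. ∎

### A.6 Proof of Proposition 3

At a steady state, (6) reads $\bar c\le\lambda(\beta R)^{-1/\gamma}\bar c$, so $\beta R<1$. In this proof we apply Lemma A.1 with $\theta=(\beta R^{1-\gamma})^{1/\gamma}$. For any set $D$, every slope $s$ of a saving function then satisfies
$$Rs\le\varrho\equiv(\beta R)^{1/\gamma}<1 .$$
For bounded initial wealth, consumption is therefore bounded above at all nodes. It is bounded below by $(1-\theta)w\ell_1>0$. Constants may now depend on the bound on initial wealth.

In some state $e^*$, a household with zero wealth saves a positive amount. Otherwise $a_t\le\varrho a_{t-1}$ for all households, and $K^*=0$. Start the household in $e^*$, and write $k_t(a)=k_{K^*}(t,a,e^*)$.

At a node with positive saving, differentiating (3) from either side gives
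$$\frac{1-s_\omega}{c_\omega}=Rs_\omega\sum_jp_j\frac{1-s_j}{c_j},\qquad p_j=\beta R\pi_j\Big(\frac{c_\omega}{c_j}\Big)^\gamma,\qquad\sum_jp_j=1.\tag{9}$$
Here $s$ denotes the corresponding one-sided slopes of the saving functions along the plan. In particular, $s_\omega\ge1/C$ at such nodes. The right-hand version also holds when cash equals $\psi_\omega(0)$.

Suppose, for a contradiction, that the $k_t$ span a finite-dimensional space on a nondegenerate interval $I$. We may take $I$ compact.

Call a node *live* if the household saves a positive amount there and at all earlier nodes. A given node is live either for all $a$ or exactly for $a>a_\omega$. In the second case, call $a_\omega$ its *switch point*.

*Step 1: The interior of $I$ contains finitely many switch points.* Choose a basis of the span from among $k_0,\dots,k_{t_0}$. The $k_t$ are uniformly bounded on $I$, so their coefficients in this basis are bounded. At an interior point $a$, let $J_t=k_t'(a+)-k_t'(a-)$, which is nonnegative by convexity. Then
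$$J_T\le C\sum_{t\le t_0}J_t\quad\text{for all }T,\tag{10}$$
with $C$ independent of $T$ and $a$.

Now let $a$ be a switch point, and let $T$ be the earliest date of a node that has this switch point. Suppose $T>t_0$. Wherever saving first becomes zero before date $T$, cash is strictly below $\psi_\omega(0)$, so both slopes $s^\pm_\omega$ vanish. At some node of date $T$ whose predecessors are all live, cash equals $\psi_\omega(0)$, so $s_\omega^-=0<s_\omega^+$.

Let $\Delta_\omega=s^+_\omega-s^-_\omega\ge0$. Divide (9) by $s_\omega$ and subtract its two one-sided versions. This gives
$$c_\omega^{-\gamma-1}\Delta_\omega=\beta R^2s_\omega^+s_\omega^-\sum_j\pi_jc_j^{-\gamma-1}\Delta_j.\tag{11}$$
Equation (11) holds trivially where $s^\pm_\omega=0$.

Let $d_t^\pm=\prod_{r\le t}Rs_r^\pm\le1$ be the one-sided derivatives of $a_t$ with respect to $a$, and set $d^\pm_{-1}=1$. Define
$$G_t=\beta^t\,\mathbb E\big[d^+_{t-1}d^-_{t-1}c_t^{-\gamma-1}\Delta_t\big],\qquad H_t=\mathbb E\big[d^+_{t-1}\Delta_t\big].$$
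By (11), $G_0=G_1=\dots=G_T$. For $t\le T$, positivity of $d^+_{t-1}$ implies that all earlier nodes are live, and hence that $d^-_{t-1}\ge C^{-t}$. So
$$H_t\le C^{t+1}G_t\quad(t\le T),\qquad G_T\le C\beta^TH_T .$$

Next, $J_t=\mathbb E[d_t^+-d_t^-]$, and
$$d_t^+-d_t^-=Rd^+_{t-1}\Delta_t+Rs_t^-(d^+_{t-1}-d^-_{t-1}).$$
Thus $RH_t\le J_t\le RH_t+J_{t-1}$, with $J_{-1}=0$. Combining these bounds,
$$\sum_{t\le t_0}J_t\le C(t_0)\,\beta^TJ_T,\qquad J_T\ge RH_T>0 .$$
Together with (10), this bounds $T$. There are finitely many nodes of each date, so there are finitely many switch points.

*Step 2: Analytic continuation.* Choose an open interval $I'\subset I$ without switch points, and fix $a_0\in I'$. The set $\mathcal T$ of live nodes is constant on $I'$. It contains $(e^*,\dots,e^*)$ at every date.

Let $D$ consist of the successors of nodes in $\mathcal T$ that are not themselves in $\mathcal T$. Consider the auxiliary household that may not save on $D$, and let $\hat k_t(a)$ be its expected savings. From here on, $c$, $s$, $\sigma$ and $\kappa$ refer to this household.

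On $I'$ the original optimal plan is feasible for it, so $\hat k_t=k_t$ there. For $a>a_0$, it saves a positive amount throughout $\mathcal T$, by monotonicity. Its savings outside $\mathcal T$ do not depend on $a$.

We claim that $\hat k_t$ is real analytic on $(a_0,\infty)$. The household's savings on $\mathcal T$ form an element of $\ell^\infty(\mathcal T)$ that solves
$$\log c_\omega-\log M_\omega[(c_j)_j]=0\quad\text{for all }\omega\in\mathcal T.\tag{12}$$
Here consumption is the affine function of savings and of $a$ given by the budget constraint, with zero saving on $D$. Each equation is one of finitely many analytic functions of boundedly many variables, evaluated in a compact subset of its domain. So the left side of (12) is an analytic map into $\ell^\infty(\mathcal T)$ near the solution.

Its derivative with respect to savings sends $\dot a$ to
$$f_\omega=\frac{\dot c_\omega}{c_\omega}-\sum_jp_j\frac{\dot c_j}{c_j},\qquad\dot c_\omega=R\dot a_{\omega^-}-\dot a_\omega,$$
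where $\dot a=0$ on $D$ and before date 0. Put $\phi_\omega=(Rs_\omega\dot a_{\omega^-}-\dot a_\omega)/c_\omega$, which is zero on $D$. Then
$$\frac{\dot c_\omega}{c_\omega}=\frac{(1-s_\omega)R\dot a_{\omega^-}}{c_\omega}+\phi_\omega .$$
By (9),
$$\sum_jp_j\frac{\dot c_j}{c_j}=\frac{1-s_\omega}{s_\omega c_\omega}\,\dot a_\omega+\sum_jp_j\phi_j .$$
Subtracting gives $f_\omega=\phi_\omega/s_\omega-\sum_jp_j\phi_j$.

The map $\dot a\mapsto\phi$ is invertible on $\ell^\infty(\mathcal T)$ by a Neumann series, because $Rs_\omega\le\varrho<1$. So is the map $\phi\mapsto f$, because $1/C\le s_\omega\le\theta<1$. The analytic implicit function theorem in Banach spaces now gives a locally unique solution of (12), and this solution is analytic in $a$. The optimal plan solves (12) and is 1-Lipschitz in $a$ in the supremum norm, so it is that solution. This proves the claim.

Linear relations among the $\hat k_t$ on $I'$ therefore extend to $(a_0,\infty)$. Hence the $\hat k_t'$ span a finite-dimensional space on that half-line.

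*Step 3: Two limits that do not commute.* Let $\hat\rho_t=\mathbb E\prod_{r\le t}R\sigma_r$. Only nodes in $\mathcal T$ contribute, and $\hat\rho_t>0$. The ratio $\hat S_t(a)=\hat k'_t(a)/\hat\rho_t$ is a weighted average of $\prod_{r\le t}s_r/\sigma_r$ over the date-$t$ nodes of $\mathcal T$. As $a\to\infty$, cash diverges at each of these nodes and at their predecessors. Thus
$$\lim_{a\to\infty}\hat S_t(a)=1\quad\text{for every }t.\tag{13}$$

Now fix $a>a_0$ and a path in $\mathcal T$. Let $\chi_t=\kappa_t\prod_{r<t}R\sigma_r$. In a step from $\omega$ to $j$, consumption is multiplied by $X_j/M_\omega[X]$, and $\chi$ is multiplied by $V_j/M_\omega[V]$.

Over $T_1$ steps, $\chi$ is multiplied by at most $\varrho^{T_1}/(1-\theta)$, while consumption stays in $[1/C,C]$. Choose $T_1$ so that $c/\chi$ at least doubles over any $T_1$ steps. In every block of $T_1$ steps, some step then has
$$\frac{X_j}{M_\omega[X]}\ge2^{1/T_1}\frac{V_j}{M_\omega[V]} .$$
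This is a closed condition that excludes proportional $X$ and $V$. Both vectors range over a compact subset of the open positive orthant. So $\Gamma_\omega(X,V)$ is bounded away from zero at such steps. By Lemma A.1(c), $s_\omega\le(1-\zeta)\sigma_\omega$ there, for some $\zeta>0$ that does not depend on the path. Hence $\hat S_t(a)\le(1-\zeta)^{\lfloor t/T_1\rfloor}$, and
$$\lim_{t\to\infty}\hat S_t(a)=0\quad\text{for every }a>a_0.\tag{14}$$

We finish with an elementary case of the double-limit argument of Grothendieck (1952). By Step 2, the sequences $(\hat S_t(a))_{t\ge0}$, $a>a_0$, span a finite-dimensional space. By (14), every sequence in that space tends to zero. A finite-dimensional space of sequences is closed under pointwise limits, so by (13) it contains the constant sequence 1. This is a contradiction. ∎

### A.7 Proof of Theorem 2

Finite-horizon saving functions are continuous in finitely many prices. By Lemma A.1(b), $k_K(t,a,e)$ is therefore continuous in $K\in\mathcal K$ under date-by-date convergence.

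Suppose $\Phi$ is a sufficient statistic of dimension $n$, with a rule as in the theorem. By Proposition 3, there are dates $t_0,\dots,t_n$ such that the functions $1,a,k_{t_0},\dots,k_{t_n}$ are linearly independent on $I$. So there are finitely supported signed measures $\nu_0,\dots,\nu_n$ on $I$, each with zero mass and zero total wealth, such that $\int k_{t_j}\,d\nu_i=\mathbf 1\{i=j\}$.

Define $\mu_v$ by (8), with $\mu^*$ and $e^*$ in place of $\mu_0$ and $\bar e$, and with $\nu_v=\sum_iv_i\nu_i$ and $\bar\nu=\sum_i|\nu_i|$. For small $\eta$, all $\mu_v$ lie in $U(\mu^*,\varepsilon,I)$. By Borsuk–Ulam, some pair $\mu_v,\mu_{-v}$ is assigned the same equilibrium $K^\eta$. By (2), the matrix
$$\Big(\int k_{K^\eta}(t_j,a,e^*)\,d\nu_i\Big)_{j,i}$$
annihilates $v\neq0$. But $K^\eta\to K^*$ as $\eta\to0$, so this matrix converges to the identity. This is a contradiction.

Finally, we verify the remark after the theorem. The set $\mathcal K$ is compact under date-by-date convergence. For each $t$, the functions $k_K(t,\cdot,e)$ are Lipschitz uniformly in $K$. So any limit point of the equilibria, as the wealth moved tends to zero, is an equilibrium for $\mu^*$. If $K^*$ is the only one in $\mathcal K$, the forecasts converge to it. ∎
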